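\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{quest}[equation]{Question}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\np}{par}

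\begin{document}
\title{Dimension of the stack of triangulated $(\varphi,\G)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We calculate the dimension of the moduli stack of triangulated $(\varphi,\G)$-modules of rank $n$ over the Robba ring of a $p$-adic field $K$. It is a local complete intersection of the expected dimension if and only if $n\le 12[K:\Q_p]+5$, and it is normal if and only if $n\le 12[K:\Q_p]+4$. We also show that its weight map is flat exactly for $n\le 5$, and that in large rank some non-critical triangulations of semistable Galois representations are not limits of generic ones.

\tableofcontents

\section{Introduction}

By work of Kisin \cite{Kis} and Colmez \cite{ColTri}, the Galois representation of a finite slope eigenform becomes an extension of rank one objects at $p$, once it is viewed as a $(\varphi,\G)$-module. The deformation theory of such triangulations has since become a basic tool in the study of eigenvarieties \cite{BC,BHS}.

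Let $K$ be an extension of $\Q_p$ of degree $d$, and let $B\subset\mathrm{GL}_n$ be the group of upper triangular matrices. Emerton, Gee and Hellmann \cite[\S 5]{EGH} have introduced the rigid analytic stack $\X_n$ of rank $n$ $(\varphi,\G)$-modules over the Robba ring of $K$, and the stack $\X_B$ of such modules endowed with a triangulation. In their categorical $p$-adic Langlands program, parabolic induction should correspond to pulling back to a compactification of $\X_B$ and pushing forward to $\X_n$.

The stack $\X_n$ is a normal local complete intersection, equidimensional of dimension $dn^2$. This is a theorem of Mikami \cite{Mik}; for Galois deformation rings the corresponding result is due to B\"ockle, Iyengar and Pa\v{s}k\={u}nas \cite{BIP}. For $\X_B$ the Euler characteristic formula predicts the dimension
\begin{align*}
\nu:=d\,\frac{n(n+1)}{2}.
\end{align*}
We say that a triangulation with parameters $\delta_1,\ldots,\delta_n$ is \emph{generic} if $H^2(\delta_i\delta_j^{-1})=0$ for all $i<j$.

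\begin{quest}\label{Q}
Is $\X_B$ a normal local complete intersection, equidimensional of dimension $\nu$? Are the generic triangulations dense in it?
\end{quest}

The dimension decides whether the natural equations of $\X_B$ form a regular sequence, that is, whether one may ignore its derived structure. At generic points there are no obstructions and $\X_B$ is smooth of dimension $\nu$. This is the setting of \cite{BC,Che,Nak}, and the trianguline variety is defined as a closure of such points \cite{BHS,CMQ}. To our knowledge, Question \ref{Q} has remained open. Its analogue for $\ell\neq p$ has a negative answer in large rank \cite[\S 2]{Hel}. For $\ell=p$, however, every root carries $d$ more parameters and the weights can vary, so one could hope for a positive answer.

The aim of this paper is to answer Question \ref{Q} for all $n$ and $K$. We put
\begin{align*}
w(n):=\left\lfloor\frac{n^2-6n+12}{12}\right\rfloor .
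\end{align*}

\begin{theo}\label{teoDim}
We have $\dim\X_B=\nu+\max\{0,\,w(n)-d(n-1)\}$. Moreover:
\begin{itemize}
\item[i)] if $n\le 12d+4$, then $\X_B$ is a normal local complete intersection, equidimensional of dimension $\nu$, and the generic triangulations are dense;
\item[ii)] if $n=12d+5$, then $\X_B$ is a local complete intersection, equidimensional of dimension $\nu$, but it is not normal and the generic triangulations are not dense;
\item[iii)] if $n\ge 12d+6$, then $\X_B$ is not equidimensional, not Cohen--Macaulay and not normal, and the generic triangulations are not dense.
\end{itemize}
\end{theo}

For $K=\Q_p$ the answer is thus positive up to rank $16$. A new component appears in rank $17$, and in rank $18$ the dimension is $173$ instead of $171$.

The Hodge--Tate--Sen weights of the $\delta_i$ define a map $\mathrm{wt}:\X_B\to\mathbb{A}^{nd}$. For this map the threshold does not depend on $K$.

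\begin{theo}\label{teoWt}
The largest dimension of a fibre of $\mathrm{wt}$ is $\nu-nd+w(n)$. The map $\mathrm{wt}$ is flat if and only if $n\le 5$.
\end{theo}

The new components contain Galois representations.

\begin{theo}\label{teoGal}
Let $n\ge 12d+5$. There is an absolutely irreducible semistable representation of $\mathrm{Gal}(\overline K/K)$ of dimension $n$, with regular Hodge--Tate weights, having a non-critical triangulation which is not in the closure of the generic locus of $\X_B$.
\end{theo}

This is a statement about the triangulation. We do not claim that the representation lies outside the trianguline variety, which remembers only the parameters.

For the upper bounds we degenerate to a split module. There we restrict the quadratic parts of the equations of $\X_B$ to some well chosen cohomology classes, and obtain the matrix equation
\begin{align*}
[X,N]+\sum_{\sigma}[H_\sigma,Y_\sigma]=0 .
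\end{align*}
Here $X$ moves the Frobenius, $H_\sigma$ moves the weights, and $N,Y_\sigma$ are extension classes. In rank two this is the formula of Greenberg--Stevens \cite{GS}, Colmez \cite{ColL} and Benois \cite{Ben} for the $\mathcal L$-invariant. We bound the space of solutions using Kac's theorem on quivers. Our stratification by the eigenvalues of the $H_\sigma$ is modelled on the study of commuting varieties of Borel subalgebras by Keeton (see \cite{GG}) and Basili \cite{Bas}; the ranks $17$ and $18$ already occur in Basili's examples. The bounds are attained by semistable modules whose Frobenius has four eigenvalues, with multiplicities roughly proportional to $(1,2,2,1)$.

Section \ref{Rem} contains what we need on $(\varphi,\G)$-modules. In Section \ref{Orb} we count Borel orbits, and deduce also the exact dimension for $\ell\ne p$. The upper bounds are proved in Section \ref{Up}, and the three theorems in Section \ref{St}.

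\section{Some results on triangulated \texorpdfstring{$(\varphi,\G)$}{(phi,Gamma)}-modules}\label{Rem}

Let $E$ be a finite extension of $\Q_p$ such that the set $\Sigma$ of embeddings $K\to E$ has $d$ elements. All points are classical points, and we enlarge $E$ so that they are rational. Let $\rr$ be the Robba ring of $K$ with coefficients in $E$. Let $\T$ be the rigid space of continuous characters of $K^\times$; it is smooth of dimension $d+1$.

\subsection{Rank one modules}

We write $|z|=|\mathrm{N}_{K/\Q_p}(z)|_p$ and $\eps(z)=\mathrm{N}_{K/\Q_p}(z)|z|$, so that $\rr(\eps)$ corresponds to the cyclotomic character. For $\kappa\in\Z^\Sigma$ we put $z^\kappa=\prod_\sigma\sigma(z)^{\kappa_\sigma}$. We identify $\rr(z^\kappa)$ with the submodule $t^\kappa\rr=\prod_\sigma t_\sigma^{\kappa_\sigma}\rr$ of $\rr[1/t]$, as in \cite[\S 6.2]{KPX}. An integer is regarded as a constant element of $\Z^\Sigma$.

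\begin{prop}[{\cite{Liu}, \cite[Proposition 6.2.8]{KPX}}]\label{coh}
The cohomology of a $(\varphi,\G)$-module $D$ over $\rr$ is finite dimensional, satisfies Tate duality, and $h^1-h^0-h^2=d\cdot\mathrm{rk}(D)$. The space $H^2(\rr(\delta))$ is one-dimensional if $\delta=\eps z^\kappa$ with all $\kappa_\sigma\ge0$, and is zero otherwise.
\end{prop}

For $\kappa\ge0$ the inclusion induces an isomorphism
\begin{align}\label{H2}
H^2(t^\kappa\rr(\eps))\stackrel{\cong}{\longrightarrow}H^2(\rr(\eps))=E,
\end{align}
because the dual map $H^0(\rr)\to H^0(t^{-\kappa}\rr)$ is injective.

\begin{theo}[Berger \cite{Ber}]\label{Berger}
There is an exact, fully faithful tensor functor $\M$ from filtered $(\varphi,N)$-modules over $K$, not necessarily weakly admissible, to $(\varphi,\G)$-modules. For $V$ semistable it sends $\mathbf D_{\mathrm{st}}(V)$ to $\mathbf D^\dagger_{\mathrm{rig}}(V)$. Lowering all the jumps of the filtration by $M$ multiplies the image by $t^M$.
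\end{theo}

Coefficients are allowed by functoriality. Berger's construction also works over an affinoid base, compatibly with specialization \cite[\S 5.2]{EGH}.

The space $H^1(\rr)=\Hom(K^\times,E)$ has a basis formed by the valuation $v$ and the functions $\log_\sigma=\sigma\circ\log_p$, for $\sigma\in\Sigma$. Let $c,(c_\sigma)_\sigma$ be the dual basis of $H^1(\rr(\eps))$:
\begin{align}\label{dual}
v\cup c=\log_\sigma\cup\, c_\sigma=1,\qquad v\cup c_\sigma=\log_\sigma\cup\, c=\log_\sigma\cup\, c_\tau=0\quad(\tau\ne\sigma).
\end{align}

\begin{lemma}\label{lift}
For every integer $M\ge0$, the class $v$ lifts to $\tilde v\in H^1(t^M\rr)$, and $c,c_\sigma$ lift to $\tilde c,\tilde c_\sigma\in H^1(t^M\rr(\eps))$.
\end{lemma}
\begin{proof}
Unramified extensions and Kummer extensions are semistable. So each of these classes comes from an extension $0\to\Delta'\to\Delta\to\mathbf 1\to0$ of filtered $(\varphi,N)$-modules. Split $\Delta_K$ as a filtered $K\otimes_{\Q_p}E$-module, and lower by $M$ the jump on the summand $\Delta'_K$. The identity is a morphism from the new extension to the old one. We conclude by applying $\M$.
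\end{proof}

\subsection{Deformation rings and charts}

A triangulation of a family of $(\varphi,\G)$-modules is a filtration $0=D_0\subset\cdots\subset D_n=D$ by sub-$(\varphi,\G)$-modules such that, locally on the base, $D_i/D_{i-1}$ is the rank one module of a character $\delta_i$. Let $x=(D,D_\bullet)$ be a point of $\X_B$. We denote by $\ad_x$ the $(\varphi,\G)$-module of endomorphisms of $D$ preserving $D_\bullet$, and we put $h^i(x)=\dim H^i(\ad_x)$. Thus $h^1(x)-h^0(x)-h^2(x)=\nu$.

\begin{lemma}\label{hull}
The deformations of $x$ have a hull $R_x=S/(f_\lambda)_\lambda$. Here $(S,\mm)$ is the ring of formal functions on $H^1(\ad_x)$, the index $\lambda$ runs through any chosen basis of $H^2(\ad_x)^\vee$, and $f_\lambda(\xi)\equiv\lambda(\xi\cup\xi)\bmod\mm^3$.
\end{lemma}
\begin{proof}
This is the usual obstruction theory. A deformation is given by upper triangular matrices for $\varphi$ and $\G$ satisfying the cocycle relation. Hence the tangent space is $H^1(\ad_x)$, and for a small extension with kernel $I$ there is a functorial obstruction class in $H^2(\ad_x)\otimes I$. Write the hull as $S/J$ with $J\subset\mm^2$. The obstruction to lifting to $S/\mm J$ gives a surjection $H^2(\ad_x)^\vee\to J/\mm J$, and we let $f_\lambda$ lift the image of $\lambda$. Up to a universal sign, the obstruction to lifting the cocycle $1+s\xi$ from $E[s]/(s^2)$ to $E[s]/(s^3)$ is $\xi\cup\xi$. This gives the quadratic term.
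\end{proof}

We have $\dim_x\X_B=\dim R_x-h^0(x)$. The stack is normal, Cohen--Macaulay or a local complete intersection at $x$ when $R_x$ is. The fibres of $\mathrm{wt}$ and its flatness are read on $R_x$ in the same way. To compare different points we recall the standard construction of smooth charts, cf.\ \cite{Che} and \cite[\S 5.3]{EGH}.

\begin{lemma}\label{chart}
Near any point of its base, a triangulated family is pulled back from a rigid space $U$ which is smooth over $\X_B$, of constant relative dimension $\rho$ say. If $u\in U$ lies over $x$, then $\widehat\oo_{U,u}$ is a power series ring over $R_x$ in $\rho-h^0(x)$ variables. In particular $\dim_uU=\dim_x\X_B+\rho$.
\end{lemma}
\begin{proof}
For $n=1$ take $U=\T$ and $\rho=1$. Let $U'$ be a chart for $D_{n-1}$, with family $D'$ and relative dimension $\rho'$. On a small affinoid of $U'\times\T$, the cohomology of $D'(\delta^{-1})$ is computed, compatibly with base change, by a complex $C^0\to C^1\to C^2$ of finite free modules \cite[\S 4.4]{KPX}. Let $U$ be the zero locus of the second map in the total space of $C^1$. The stack of extensions of $\rr(\delta)$ by $D'$ is $U/C^0$. So the given family lifts locally to $U$, and $U$ is smooth over $\X_B$ of relative dimension $\rho'+1+\mathrm{rk}\,C^0$. The number of variables is given by the exact sequence
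\begin{align*}
0\to H^0(\ad_x)\to T_u(U/\X_B)\to T_uU\to H^1(\ad_x)\to0. &\qedhere
\end{align*}
\end{proof}

The characters $\eps z^\kappa$ form a closed discrete subset of $\T$, so the generic locus is Zariski open in each chart. On it $h^2=0$, hence $\X_B$ is smooth of dimension $\nu$ there. We call an irreducible component of $\mathrm{Spec}\,R_x$ \emph{principal} if it is not contained in the non-generic locus. By Lemma \ref{chart}, principal components have dimension $\nu+h^0(x)$, and $x$ is in the closure of the generic locus if and only if there is one. By Lemma \ref{hull}, every component has dimension at least $\nu+h^0(x)$.

A \emph{split} point $\bigoplus_i\rr(\delta_i)$ always has a principal component, since we can move the $\delta_i$ freely.

\begin{lemma}\label{split}
An upper bound for the local dimension of $\X_B$, or of the fibres of $\mathrm{wt}$, holds at all points if it holds at all split points. If $\X_B$ is normal at all split points, then it is normal and its generic locus is dense.
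\end{lemma}
\begin{proof}
Let $x$ be a point and $(e_i)$ a basis adapted to its triangulation. In the basis $(s^ie_i)$, the matrices of $\varphi$ and $\G$ are polynomial in $s$. They define a family over the unit disc, with constant parameters, which is split at $s=0$ and isomorphic to $x$ elsewhere. Lift it near $0$ to a chart $U$, and let $u_0$ be the image of $0$. Every neighbourhood of $u_0$ contains a point over $x$.

The assertions on dimension and normality follow, since local dimension is upper semicontinuous and the normal locus is open. If $U$ is normal, the connected component of $u_0$ is irreducible. It meets the generic locus, so $x$ is in the closure of that locus.
\end{proof}

\section{Borel orbits on a graded space}\label{Orb}

In this section the ground field is algebraically closed of characteristic zero. A \emph{grading} is a sequence $(a_1,\ldots,a_n)\in\Z^n$. Its multiplicities are $m_a=\#\{i:a_i=a\}$. Let $\g_k$ be the space of matrices supported on the entries $(i,j)$ with $a_i-a_j=k$. Let $\bb=\mathrm{Lie}(B)$ and $\bb_k=\bb\cap\g_k$, and let $B_0\subset B$ be the group of invertible elements of $\bb_0$. It is a Borel subgroup of $\prod_a\mathrm{GL}_{m_a}$, and it acts on $\bb_1\subset\g_1$ by conjugation. We define
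\begin{align*}
F(m):=\dim\g_1-\dim B_0+1=Q(m)-\frac n2+1,\qquad Q(m):=\sum_am_am_{a+1}-\frac12\sum_am_a^2 .
\end{align*}

\subsection{The number of parameters}

\begin{lemma}\label{max}
The maximum of $F(m)$ for $\sum m_a=n$ is $w(n)$. It is attained by a sequence $m$ supported on four consecutive integers, with all $m_a<n/2$ if $n\ge17$.
\end{lemma}
\begin{proof}
We first show that $Q\le n^2/12$. Take a maximum of $Q$ among the non-negative real sequences of sum $n$ supported in a given finite set. We may suppose that $Q(m)>0$. By Lagrange multipliers, $m_{a-1}+m_{a+1}-m_a$ has a constant value $\lambda$ on the support, and $2Q(m)=\lambda n$. Suppose that the support starts at $a=1$. We find successively
\begin{align*}
m_2=\lambda+m_1>0,\qquad m_3=2\lambda>0,\qquad m_4=2\lambda-m_1 .
\end{align*}
If $m_4=0$, then $m_1+m_2+m_3=7\lambda$. Otherwise $m_5=\lambda-m_1$ and $m_1+\cdots+m_5=6\lambda$. So $n\ge6\lambda$ and $Q\le n^2/12$. As $F(m)$ is an integer, $F(m)\le w(n)$.

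Write now $n=6k+r$ with $0\le r\le5$, and take $m=k(1,2,2,1)+m'$, where $m'$ is respectively
\begin{align*}
(0,0,0,0),\ (1,0,0,0),\ (1,1,0,0),\ (1,1,1,0),\ (1,1,1,1),\ (1,2,1,1).
\end{align*}
Then $n^2/12-Q(m)=r^2/12-Q(m')$ equals $0,\frac7{12},\frac13,\frac14,\frac13,\frac7{12}$. These are all less than $1$, so $F(m)=w(n)$. The last assertion is clear.
\end{proof}

We put
\begin{align*}
e(k):=w(k)-d(k-1)=\left\lfloor\frac{(k-1)(k-12d-5)+7}{12}\right\rfloor .
\end{align*}

\begin{lemma}\label{num}
\begin{itemize}
\item[i)] We have $e(1)=e(12d+5)=0$, $e(k)\le-d$ for $2\le k\le12d+4$, and $e(k)>0$ for $k\ge12d+6$. The value $-1$ occurs only for $d=1$ and $k\in\{2,16\}$.
\item[ii)] If $n=\sum n_l$ with $n_l\ge1$, then $\sum w(n_l)\le w(n)$ and $\sum e(n_l)\le\max\{0,e(n)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $2\le k\le12d+4$ we have $(k-1)(12d+5-k)\ge12d+3$. If $d=1$ and $3\le k\le15$, this product is at least $28$. Part i) follows from the formula for $e$.

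For ii), discard the terms which are not positive. This leaves parts $n_l\ge6$ for $w$, and $n_l\ge12d+6$ for $e$. In these ranges the two quadratic polynomials are increasing and superadditive. So their integer parts are non-decreasing and superadditive.
\end{proof}

Let an algebraic group act on a constructible set $Y$, and let $Y_{(j)}$ be the union of the orbits of dimension $j$. The \emph{number of parameters} is $\np(Y)=\max_j(\dim Y_{(j)}-j)$. It is also the least dimension of a constructible subset meeting every orbit. By a \emph{family of orbits} we mean an irreducible, stable, locally closed subset of some $Y_{(j)}$.

\begin{theo}[{Kac \cite[\S 1.10]{Kac}}]\label{Kac}
Consider a quiver without loops, and a dimension vector $\alpha$ admitting an indecomposable representation. The indecomposable representations in $\mathrm{Rep}(\alpha)$ depend on exactly $1+\dim\mathrm{Rep}(\alpha)-\dim\mathrm{GL}(\alpha)$ parameters. Up to taking closures, only one family of orbits of indecomposables attains this number.
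\end{theo}

\begin{prop}\label{mod}
For any grading, $\np(\bb_1)\le w(n)$. The variety
\begin{align*}
C=\{(X,N)\in\bb_0\times\bb_1:[X,N]=0\}
\end{align*}
has codimension at least $\dim\bb_1-w(n)$ in $\bb_0\times\bb_1$. If $n=16$, every component of $C$ of exactly this codimension dominates $\bb_1$.
\end{prop}
\begin{proof}
Consider the quiver with vertices $(a,l)$, $1\le l\le m_a$, and arrows $(a,l)\to(a,l+1)$ and $(a,m_a)\to(a+1,m_{a+1})$, whenever these vertices exist. Let $\alpha(a,l)=l$. The open subset of $\mathrm{Rep}(\alpha)$ where the arrows of the first kind are injective is $\mathrm{GL}(\alpha)\times^{B_0}\g_1$.

A direct summand of such a representation is again a graded space with a map of degree one and a complete flag in each degree, possibly with repeated steps. If $m'$ denotes its multiplicities, the number in Theorem \ref{Kac} is therefore $F(m')$. Thus the representations whose indecomposable summands have multiplicities $m^{(1)},m^{(2)},\ldots$, of sums $n_1,n_2,\ldots$, depend on at most
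\begin{align*}
\sum_lF(m^{(l)})\le\sum_lw(n_l)\le w(n)
\end{align*}
parameters. This gives $\np(\bb_1)\le\np(\g_1)\le w(n)$.

Over a family $Y\subset\bb_1$ of orbits of dimension $j$, the variety $C$ is a vector bundle of rank $\dim\bb_0-j$. Its dimension is $\dim\bb_0+\np(Y)$, which proves the bound on the codimension.

Let $n=16$ and $\np(Y)=w(16)=14$. Decomposable representations depend on at most $\max_{0<i<16}(w(i)+w(16-i))=12$ parameters. So the general point of $Y$ is indecomposable, and $F(m)=14$. As scalars act trivially, the open family of orbits in $\g_1$ has at least $F(m)=14$ parameters, so its general point is indecomposable too. By the uniqueness in Theorem \ref{Kac}, $Y$ is dense in $\g_1$, hence in $\bb_1$.
\end{proof}

\subsection{Comparison with the case \texorpdfstring{$\ell\ne p$}{l different from p}}

Let $q>1$ be an integer and $X_B=\{(\Phi,N)\in B\times\bb:\Phi N\Phi^{-1}=qN\}$. Hellmann \cite[\S 2]{Hel} gives an example showing that $X_B$ is not equidimensional for $n\ge9$, and suggests that this may happen already for $n=6$. The following will not be used later.

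\begin{prop}
We have $\dim X_B=\dim B+w(n)$. The scheme $X_B$ is equidimensional if and only if $n\le5$.
\end{prop}
\begin{proof}
Let $Y$ be the image of $X_B$ in $\bb$. The fibre over $N\in Y$ is a coset of the centralizer of $N$, so $\dim X_B=\dim B+\np(Y)$. We can replace $\Phi$ by its semisimple part and conjugate it to a diagonal matrix. So every orbit in $Y$ meets one of the finitely many subspaces $\bb_1$, and $\np(Y)\le w(n)$.

Conversely, take a non-increasing grading with $F(m)=w(n)$, so that $\bb_1=\g_1$, and let $\Phi_0=\mathrm{diag}(q^{a_i})$. Then $B\times^{B_0}(\mathbb G_m\Phi_0\times\g_1)$ injects into $X_B$ and has dimension $\dim B+w(n)$. Finally, counting equations shows that all components have dimension at least $\dim B$, and $\{N=0\}$ is a component of this dimension.
\end{proof}

\section{Triangulated modules, the upper bound}\label{Up}

\subsection{Systems of equations}

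Let $(S,\mm)$ be a power series ring over $E$, and $f=(f_1,\ldots,f_r)$ a sequence in $\mm$. Its \emph{defect} is $\df(f)=r-\hgt(f)$. Let $J(f)$ be the ideal generated by the $f_i$ and the $r\times r$ minors of their Jacobian matrix. We say that $f$ is \emph{normal} if $J(f)=S$ or $\hgt J(f)\ge r+2$. In this case $S/(f)$ is a normal complete intersection, by the Jacobian criterion and Serre's criterion.

\begin{lemma}\label{ops}
Let $g$ be obtained from $f$ by one of the following operations:
\begin{itemize}
\item[a)] replacing each $f_i\in\mm^{k_i}$, where $k_i\ge1$, by its homogeneous part of degree $k_i$, possibly zero;
\item[b)] applying a local $E$-algebra map $S\to S'$ to another power series ring;
\item[c)] appending further elements of $\mm$.
\end{itemize}
Then $\df(f)\le\df(g)$. If $g$ is normal, so is $f$.
\end{lemma}
\begin{proof}
For the second assertion we may suppose $J(f)\ne S$.

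In a), the ideals $(g)$ and $J(g)$ are contained in the ideals of initial forms of $(f)$ and $J(f)$. Passing to initial forms preserves the height.

In b), we have $J(g)\subset J(f)S'$ by the chain rule. Moreover $\hgt(IS')\le\hgt(I)$ for every proper ideal $I$, since $S'/IS'$ is the quotient of $(S/I)\widehat\otimes_ES'$ by $\dim S$ elements.

In c), suppose that we append one element $f_{r+1}$. Expanding the minors along the new row gives $J(g)\subset J(f)+(f_{r+1})$. Both assertions follow from Krull's theorem.
\end{proof}

For homogeneous polynomials these heights are codimensions of cones, and we may calculate them over $\overline E$.

\subsection{The case of a split module}

Let $\tf$ be the space of diagonal matrices. To a grading we attach the vector space $L=\bb_0\times\bb_1\times\tf^\Sigma\times\bb_1^\Sigma$ and the quadratic map
\begin{align*}
\mu:L\to\bb_1,\qquad\mu(X,N,H,Y)=[X,N]+\sum_{\sigma\in\Sigma}[H_\sigma,Y_\sigma].
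\end{align*}
We view $\mu$ as a system of $\dim\bb_1$ equations.

\begin{prop}\label{key}
Let $x$ be a split point. There is a grading such that:
\begin{itemize}
\item[i)] $\dim_x\X_B\le\nu+\df(\mu)$;
\item[ii)] if $\mu$ is normal, then $R_x$ is normal.
\end{itemize}
Moreover, the fibre of $\mathrm{wt}$ has dimension at most $\nu-nd+w(n)$ at $x$.
\end{prop}
\begin{proof}
Call $i$ and $j$ equivalent if $\delta_i\delta_j^{-1}=\eps^az^\kappa$ for some $a\in\Z$ and $\kappa\in\Z^\Sigma$. The pair $(a,\kappa)$ is then unique. Write $\delta_i=\eta_i\eps^{a_i}z^{\kappa_i}$, with $\eta_i$ depending only on the class of $i$. Changing the $\eta_i$ by powers of $\eps$, we arrange that $|a_i-a_j|\ge2$ for inequivalent $i,j$. This is our grading.

We have $\ad_x=\bigoplus_{i\le j}\rr(\delta_i\delta_j^{-1})$. For equivalent indices the summand is $t^{\kappa_i-\kappa_j}\rr(\eps^{a_i-a_j})$, and composition of endomorphisms is multiplication. Let $\Omega$ be the set of pairs $i<k$ with $a_i-a_k=1$ and $\kappa_i-\kappa_k\ge0$. Proposition \ref{coh} and (\ref{H2}) identify $H^2(\ad_x)$ with $E^\Omega$. Let $f=(f_{ik})_{(i,k)\in\Omega}$ be the equations of Lemma \ref{hull}. Then
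\begin{align*}
\dim_x\X_B=h^1(x)-h^2(x)+\df(f)-h^0(x)=\nu+\df(f).
\end{align*}

Choose an integer $M$ with $M\ge\kappa_i-\kappa_j$ for all $i,j$. For equivalent $i<j$, the module $t^M\rr(\eps^{a_i-a_j})$ is contained in the summand $(i,j)$. Using Lemma \ref{lift} we define a linear map $L\to H^1(\ad_x)$, $(X,N,H,Y)\mapsto\xi$, by
\begin{align*}
\xi_{ij}=\begin{cases}
X_{ii}\,v+\sum_\sigma H_{\sigma,i}\log_\sigma & i=j,\\
X_{ij}\,\tilde v & i<j,\ a_i=a_j,\\
N_{ij}\,\tilde c+\sum_\sigma Y_{\sigma,ij}\,\tilde c_\sigma & i<j,\ a_i=a_j+1,\\
0 & \text{otherwise}.
\end{cases}
\end{align*}
This map need not be injective or surjective.

Let $(i,k)\in\Omega$. In $(\xi\cup\xi)_{ik}=\sum_{i\le j\le k}\xi_{ij}\cup\xi_{jk}$, only the indices $j$ with $a_j=a_i$ or $a_j=a_k$ contribute. Each term comes from a cup product in $H^2(t^M\rr(\eps))$ or $H^2(t^{2M}\rr(\eps))$. By functoriality, its image under (\ref{H2}) is the cup product of the same classes without tildes. From (\ref{dual}) and the anticommutativity of the cup product we obtain
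\begin{align*}
(\xi\cup\xi)_{ik}=\sum_jX_{ij}N_{jk}-\sum_jN_{ij}X_{jk}+\sum_\sigma(H_{\sigma,i}-H_{\sigma,k})Y_{\sigma,ik}=\mu_{ik}.
\end{align*}
So $\mu$ is obtained from $f$ by taking quadratic parts, pulling back to $L$, and appending the entries of $\mu$ outside $\Omega$. Lemma \ref{ops} gives i) and ii).

The fibre of $\mathrm{wt}$ is cut out by $nd$ further equations, whose linear parts pull back to the $H_{\sigma,i}$. By the same lemma, the defect of the enlarged system is at most that of the system $(\mu,H)$. The latter is $\dim\bb_1-\codim C$, which is at most $w(n)$ by Proposition \ref{mod}.
\end{proof}

\subsection{Calculation of the defect}

\begin{prop}\label{model}
For any grading, $\df(\mu)\le\max\{0,e(n)\}$. If $n\le12d+4$, then $\mu$ is normal.
\end{prop}
\begin{proof}
Let $\Pi$ be a partition of $\{1,\ldots,n\}$ into $|\Pi|$ parts, of sizes $n_l$. Let $T_\Pi\subset\tf^\Sigma$ be the set of those $H$ for which $i$ and $j$ are in the same part exactly when $H_{\sigma,i}=H_{\sigma,j}$ for all $\sigma$. It has codimension $d(n-|\Pi|)$. Let $Z_\Pi$ be the part of $\mu^{-1}(0)$ lying over $T_\Pi$. Let $\bb_k^\Pi\subset\bb_k$ be the span of the entries $(i,j)$ with $i,j$ in the same part, and let $\pr_\Pi:\bb_1\to\bb_1^\Pi$ be the projection.

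For $H\in T_\Pi$, the image of $Y\mapsto\sum_\sigma[H_\sigma,Y_\sigma]$ is the kernel of $\pr_\Pi$. Hence $Z_\Pi$ is an affine bundle over $T_\Pi\times C_\Pi$, where
\begin{align*}
C_\Pi=\{(X,N)\in\bb_0\times\bb_1:\pr_\Pi[X,N]=0\}.
\end{align*}
Its fibres have codimension $\dim\bb_1-\dim\bb_1^\Pi$ in $\bb_1^\Sigma$. Since $C_\Pi$ is a cone, its codimension is at least the codimension of $C_\Pi\cap(\bb_0^\Pi\times\bb_1^\Pi)$ in $\bb_0^\Pi\times\bb_1^\Pi$. This intersection is the product of the varieties $C$ attached to the parts. By Proposition \ref{mod} we get $\codim C_\Pi\ge\dim\bb_1^\Pi-\sum w(n_l)$. Adding up,
\begin{align}\label{codim}
\codim_LZ_\Pi\ge\dim\bb_1-\sum_le(n_l).
\end{align}
The first assertion now follows from Lemma \ref{num}.

Suppose that $n\le12d+4$. Call a point of $\mu^{-1}(0)$ \emph{singular} if some non-zero $\lambda\in\bb_1^\vee$ kills the image of $\mathrm d\mu$ there. We have to show that the singular points of each $Z_\Pi$ have codimension at least $\dim\bb_1+2$ in $L$. Differentiating in $Y$, $X$ and $H$, we see that
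\begin{align}\label{lambda}
\lambda\text{ factors through }\pr_\Pi,\qquad\lambda([\bb_0,N])=0,\qquad\lambda([\tf,Y_\sigma])=0 .
\end{align}
If all parts are singletons, then $\bb_1^\Pi=0$ and there is no singular point. Otherwise, by (\ref{codim}) and Lemma \ref{num}, we only have to treat the case where $d=1$ and exactly one part is not a singleton, its size being $2$ or $16$. In this case we must improve (\ref{codim}) by one. We drop the index $\sigma$.

\emph{The part is $\{i,j\}$, with $i<j$.} At a singular point $\lambda$ is a multiple of the coordinate $(i,j)$, so $Y_{ij}=0$ by (\ref{lambda}). But $Y_{ij}$ is a free coordinate on $Z_\Pi$, because $H_i=H_j$. We gain one in codimension.

\emph{The part has size $16$.} Then $n=16$, $H$ is scalar and $Z_\Pi=\mathbb A^1\times C\times\bb_1$. Only the components of $C$ of codimension $\dim\bb_1-w(16)$ matter, and they dominate $\bb_1$ by Proposition \ref{mod}. It is thus enough to show that, for general $N$ and $Y$, no $\lambda\ne0$ satisfies (\ref{lambda}).

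For a partition $\Pi'$ with parts of sizes $n'_l$, let $A_{\Pi'}$ be the space of linear forms which factor through $\pr_{\Pi'}$ and kill $[\bb_0,N]$. The restriction of such a form to a part is conormal to the orbit of the corresponding block of $N$. This block is general, so its orbit has codimension at most $w(n'_l)$. Therefore
\begin{align*}
\dim A_{\Pi'}\le\sum_lw(n'_l)\le\sum_l(n'_l-1)=n-|\Pi'| .
\end{align*}
Attach to $\lambda$ the graph on $\{1,\ldots,n\}$ whose edges are the pairs with $\lambda_{ij}\ne0$, and let $\Pi'$ be its set of connected components. If $\lambda$ kills $[\bb_0,N]$, then $\lambda\in A_{\Pi'}$. The oriented incidence matrix of the graph has rank $n-|\Pi'|$. So $\lambda([\tf,Y])=0$ imposes $n-|\Pi'|$ independent conditions on $Y$. As $\dim\mathbb P(A_{\Pi'})<n-|\Pi'|$, a general $Y$ satisfies them for no $\lambda\ne0$.
\end{proof}

\section{The case of semistable modules}\label{St}

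We now construct families attaining these bounds. By Lemma \ref{max} we can fix a grading $3\ge a_1\ge\cdots\ge a_n\ge0$ with $F(m)=w(n)$, and with all $m_a<n/2$ if $n\ge17$. We have $\bb_1=\g_1$. Let $B^{\mathrm u}$ be the unipotent radical of $B$, which we identify with the space of flags opposite to the standard one. The group $B_0$ acts on the affine space
\begin{align*}
P=\g_1\times(B^{\mathrm u})^\Sigma .
\end{align*}

Let $K_0$ be the maximal unramified subfield of $K$, and put $k_j=6nj$. To $y=(N,(g_\sigma)_\sigma)\in P(A)$ we attach a filtered $(\varphi,N)$-module $\Delta_y=K_0\otimes_{\Q_p}A^n$, with basis $(e_i)$, as follows. The semilinear Frobenius is given by $\varphi(e_i)=p^{-a_i}e_i$. The monodromy is $N$, and indeed $N\varphi=p\varphi N$. At $\sigma$ the filtration jumps at $k_1<\cdots<k_n$, with
\begin{align*}
\mathrm{Fil}^{k_j}_\sigma=\langle g_\sigma e_j,\ldots,g_\sigma e_n\rangle .
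\end{align*}
The standard flag is stable under $\varphi$ and $N$, and it is opposite to each $\mathrm{Fil}_\sigma$. It gives a non-critical triangulation of $\M(\Delta_y)$. Twisting by $\eta\in\T$, we obtain a triangulated family over $P\times\T$ with parameters
\begin{align}\label{param}
\delta_i=\eta\,z^{-k_i}|z|^{a_i}.
\end{align}
If $n\ge2$ there are $i<j$ with $a_i=a_j+1$, and then $\delta_i\delta_j^{-1}=\eps z^{k_j-k_i-1}$. So the whole family is non-generic.

\begin{prop}\label{low}
Let $n\ge2$ and let $x$ be the image of $(y,\eta)\in P\times\T$. The family maps a smooth formal subscheme of $P\times\T$ through $(y,\eta)$ isomorphically onto a closed subscheme $Z_x\subset\mathrm{Spec}\,R_x$ of dimension $\nu+e(n)+h^0(x)$. The fibre of $\mathrm{wt}$ has dimension at least $\nu-nd+w(n)$ at $x$.
\end{prop}
\begin{proof}
Let $A=E$ or $E[s]/(s^2)$. A $K_0\otimes A$-linear endomorphism of $K_0\otimes A^n$ commuting with $\varphi$ commutes with $\varphi^{[K_0:\Q_p]}$, so it preserves the grading. It then commutes with the Frobenius of $K_0$, so its matrix has entries in $A$. If it preserves the standard flag, it lies in $\bb_0\otimes A$.

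By Theorem \ref{Berger}, the isomorphisms between the triangulated modules $\M(\Delta_y)$ and $\M(\Delta_{y'})$ are therefore the elements of $B_0(A)$ carrying $y$ to $y'$. Likewise, $H^0(\ad_x)$ is the Lie algebra of the stabilizer of $y$. The character $\eta$ is determined by (\ref{param}). It follows that the kernel of
\begin{align*}
T_{(y,\eta)}(P\times\T)\to H^1(\ad_x)
\end{align*}
is the tangent space to the orbit $B_0y$, which has dimension $\dim B_0-h^0(x)$. The rank of this map is
\begin{align*}
\dim\g_1+d\,\frac{n(n-1)}2+d+1-\dim B_0+h^0(x)=\nu+e(n)+h^0(x).
\end{align*}
Lift the family to a chart; this gives a map from $R_x$ to the completed local ring of $P\times\T$. Restrict it to a smooth formal subscheme whose tangent space is complementary to the kernel. The resulting ring map is surjective, and it defines $Z_x$.

For the fibre of $\mathrm{wt}$ we repeat the argument, moving $\eta$ only by unramified characters. The rank drops by $d$, and $e(n)-d=w(n)-nd$.
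\end{proof}

If $n\ge12d+5$, then $Z_x$ is irreducible, contained in the non-generic locus, and of dimension at least $\nu+h^0(x)$. Hence
\begin{align}\label{notprinc}
Z_x\text{ is contained in no principal component of }\mathrm{Spec}\,R_x .
\end{align}

We can now prove the theorems of the introduction. The case $n=1$ is trivial, so we suppose $n\ge2$.

\begin{proof}[Proof of Theorem \ref{teoDim}]
By Lemma \ref{split} and Propositions \ref{key} and \ref{model}, we have $\dim_x\X_B\le\nu+\max\{0,e(n)\}$ for all $x$. Generic points and Proposition \ref{low} show that this bound is attained.

If $n\le12d+5$, then $e(n)\le0$. So the equations of Lemma \ref{hull} have defect zero at every point, and $\X_B$ is a local complete intersection of pure dimension $\nu$. If $n\le12d+4$, the same three results give normality and density. This proves i).

Let $n\ge12d+5$, and let $x$ be the point of our family with $N=0$, $g_\sigma=1$ and $\eta=1$. It is split, so $\mathrm{Spec}\,R_x$ has a principal component. By (\ref{notprinc}) it also has a non-principal one, containing $Z_x$. Thus $R_x$ is not normal, and a chart at $x$ has an irreducible component without generic points. If $n\ge12d+6$, then $e(n)>0$ and the two components have different dimensions. So $R_x$ is not equidimensional, and in particular not Cohen--Macaulay.
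\end{proof}

\begin{proof}[Proof of Theorem \ref{teoWt}]
The largest fibre dimension is given by Lemma \ref{split} and Propositions \ref{key} and \ref{low}. If $n\le5$, then $w(n)=0$. The source is Cohen--Macaulay, the target is smooth and the fibres have dimension $\nu-nd$, so $\mathrm{wt}$ is flat. If $n\ge6$, flatness would give $\dim\X_B\ge\nu+w(n)$. This contradicts Theorem \ref{teoDim}, since $w(n)>\max\{0,e(n)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoGal}]
Let $P'\subset P$ be the set of $y$ for which the triangulated module $\M(\Delta_y)$ is in the closure of the generic locus. It is a closed analytic subset by Lemma \ref{chart}. The closure of the generic locus is stable under twisting, so $P'=P$ would contradict (\ref{notprinc}). As $P$ is irreducible, $P'$ is nowhere dense.

It remains to show that, for $y$ in a non-empty Zariski open subset of $P$, an unramified twist of $\Delta_y$ is weakly admissible and has no proper non-zero weakly admissible subobject over any extension of $E$. The theorem of Colmez--Fontaine \cite{CF} then gives the representation.

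It suffices to test subobjects stable under $E$ \cite[Proposition 3.1.1.5]{BM}. These are of the form $K_0\otimes W$, with $W\subset E^n$ a graded subspace. Let $r_a$ be the dimensions of its graded pieces, and $r=\sum r_a$, with $0<r<n$. We normalize $t_N(W)=-\sum ar_a$, and we let $t_H(W)$ be the average over $\sigma$ of the sum of the jumps induced on $W$. Enlarging $E$, choose the twist so that $t_H=t_N$ on the whole module. We have to prove that
\begin{align}\label{wa}
t_H(W)-\frac rn\,t_H(E^n)<t_N(W)-\frac rn\,t_N(E^n).
\end{align}

The graded subspaces of type $(r_a)$ form a subvariety of the Grassmannian of dimension $\sum_ar_a(m_a-r_a)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_ar_a(m_a-r_a)\le(\max_am_a)\Big(r-\sum_a\frac{r_a^2}{m_a}\Big)\le(\max_am_a)\frac{r(n-r)}n<\frac{r(n-r)}2 .
\end{align*}
The subspaces on which $\mathrm{Fil}_\sigma$ induces the jumps $k_{j_1}<\cdots<k_{j_r}$ form a Schubert cell of codimension $\sum_l(j_l-l)$. By Kleiman's transversality theorem, for general $g_\sigma$ our subvariety meets, even over $\overline E$, only cells whose codimension is at most its dimension. Thus $\sum_lj_l<r(n+1)/2$, and the difference is at least $1/2$. Since $k_j=6nj$, the left side of (\ref{wa}) is at most $-3n$. Since $0\le a_i\le3$, the right side is at least $-3r>-3n$.
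\end{proof}

\end{document}
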